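# A short proof of the Fornæss–Herbig theorem on plurisubharmonic defining functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss and Herbig proved that if a smoothly bounded domain in $\mathbb C^2$ has a defining function that is plurisubharmonic on the boundary, then it has an almost plurisubharmonic defining function on each side of the boundary. We give a short, self-contained proof based on one determinant identity and one compactness argument. We then show that a single defining function works on both sides, and we give a short proof of their weaker estimate in $\mathbb C^n$.

## 1. Introduction

Let $\Omega\Subset\mathbb C^n$ be a smoothly bounded domain with boundary $M$, and let $S$ be the unit sphere of $\mathbb C^n$. For a **constant** vector $\xi\in\mathbb C^n$, write
$$f_\xi=\sum_j\xi_j\frac{\partial f}{\partial z_j},\qquad f_{\bar\xi}=\sum_j\bar\xi_j\frac{\partial f}{\partial\bar z_j}.$$
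These derivatives commute, and $f_{\xi\bar\xi}$ is the complex Hessian $H_f(\xi,\xi)$. We write $f_j$ and $f_{\bar k}$ for the coordinate derivatives, and put $|\partial f|^2=\sum_j|f_j|^2$. A smooth defining function $\rho$ of $\Omega$ is *plurisubharmonic on the boundary* if $\rho_{\xi\bar\xi}\ge0$ on $M$ for all $\xi\in\mathbb C^n$.

**Theorem 1** (Fornæss–Herbig [1]). *Let $\Omega\Subset\mathbb C^2$ have a smooth defining function $\rho$ that is plurisubharmonic on the boundary. For all $\epsilon,K>0$ there are a neighborhood $V$ of $M$ and smooth defining functions $r^-,r^+$ such that $r=r^\pm$ satisfies*
$$r_{\xi\bar\xi}\ \ge\ -\epsilon|r|\,|\xi|^2+K|r_\xi|^2\qquad\text{for all }\xi\in\mathbb C^2\tag{1}$$
*on $V\cap\{\pm\rho\ge0\}$.*

This is the main theorem of [1], where $r^-$ and $r^+$ are called $r_1$ and $r_2$. As shown there, it implies that $\Omega$ has Diederich–Fornæss index $1$ and that $\overline\Omega$ has a Stein neighborhood basis.

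### Previous work

The proof in [1] uses $r=\rho\exp(-C|H_\rho(N,L)|^2)$, where $L$ and $N$ are the unit complex tangent and normal fields. It introduces such a frame for both $\rho$ and $r$, expands the third derivatives of $r$, and needs a lemma on derivatives of tangential vector fields. It then treats three regions separately: the points lying over the weakly pseudoconvex set, the points near those, and the rest. The exterior estimate is obtained by analogy.

As far as I know, this is the only previous proof of Theorem 1 at full strength. The closest later results are these.

- Fornæss and Herbig [2] prove a weaker estimate in $\mathbb C^n$ (Theorem 3 below). They stratify $M$ by the rank of the Levi form and patch local corrections.
- Krantz, Liu and Peloso [4] obtain index $1$ in $\mathbb C^2$ under a weaker hypothesis. They reuse the weight and the frame computation of [1].
- Liu [5] and Yum [6] characterize the Diederich–Fornæss and Steinness indices by inequalities at the weakly pseudoconvex points.
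- Gallagher and Harz [3], under the same hypothesis on $\rho$, construct plurisubharmonic local defining functions near points of type $4$. They also give a short proof that both indices equal $1$ when there are no points of type $4$.

### What is new

Section 2 is a complete proof of Theorem 1 that uses only calculus. Multiply $\rho$ by a constant so that $|\partial\rho|\ge1$ on $M$. We show that for all large $B$ one can take
$$r^\pm=\rho\,\exp\Big(B\rho\pm\frac{\sigma}{\epsilon}\Big),\qquad \sigma=|J_1|^2+|J_2|^2,\qquad J_k=\rho_1\rho_{2\bar k}-\rho_2\rho_{1\bar k}.\tag{2}$$
There are two simplifications.

1. The weight is built from Jacobian determinants, which can be evaluated in any constant basis of determinant one. This gives both properties of $\sigma$ that we need. The moving frames, the vector field lemma and the third-order expansion of $r$ are no longer required.
2. The whole of inequality (1) is treated as one scalar function of $(z,\xi)$, whose differential is needed only at its zeros. This removes the three regions and the remainder estimates, and it handles both sides of $M$ in the same lines.

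I keep the basic idea of [1]: multiply $\rho$ by the exponential of a weight whose Hessian dominates the square of the third-order obstruction. In the notation of [1],
$$\sigma=|\partial\rho|^2\big(|H_\rho(L,L)|^2+|H_\rho(L,N)|^2\big).$$
Observation (4) below comes from [1] and [2, §2]. Criteria involving the normal derivative of the Hessian appear in [3–6], and the Lemma below is an elementary form of that principle.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 shows that one can have $r^+=r^-$, which I have not seen in the literature. Section 4 reproves the main theorem of [2] without stratification or patching.

## 2. Proof of Theorem 1

Fix a sign $\pm$. By homogeneity it suffices to consider $\xi\in S$. The symbol $d$ always denotes the differential in $z$, with $\xi$ held fixed.

**Lemma** (any dimension). *Let $F(z,\xi)$ be smooth and real for $z$ near $M$ and $\xi\in S$. Suppose that $F\ge0$ on $M\times S$, and that at each zero of $F$ in $M\times S$ we have $dF=\lambda\,d\rho$ with $\pm\lambda>0$. Then $F\ge0$ on $(V\cap\{\pm\rho\ge0\})\times S$ for some neighborhood $V$ of $M$.*

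*Proof.* Let $\nu$ be the outer unit normal of $M$. If the conclusion fails, there are $p_j\in M$, $\xi_j\in S$ and $s_j\downarrow0$ with
$$F(p_j\pm s_j\nu(p_j),\xi_j)<0\le F(p_j,\xi_j).$$
By compactness we may assume $(p_j,\xi_j)\to(p,\xi)$, and then $F(p,\xi)=0$. By the mean value theorem and continuity of $dF$, the derivative of $F(\cdot,\xi)$ at $p$ in the direction $\pm\nu(p)$ is at most $0$. This contradicts $\pm\lambda>0$. ∎

Put $E=\rho_{\xi\bar\xi}+|\rho_\xi|^2$, which is nonnegative on $M\times S$. Call $(p,\xi)\in M\times S$ a *null pair* if $E=0$ there, that is, if $\rho_\xi(p)=\rho_{\xi\bar\xi}(p)=0$.

Since the Hessian of $\rho$ is semidefinite on $M$, the Cauchy–Schwarz inequality gives
$$|\rho_{\xi\bar k}|^2\le\rho_{k\bar k}\,\rho_{\xi\bar\xi}\qquad\text{on }M.\tag{3}$$
If $(p,\xi)$ is a null pair, then $\rho_{\xi\bar\xi}|_M$ has a minimum at $p$. So there is a Lagrange multiplier $a=a(p,\xi)\in\mathbb R$ with
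$$d\rho_{\xi\bar\xi}=a\,d\rho\qquad\text{at }p.\tag{4}$$

**Step 1: the weight.** Assume $|\partial\rho|\ge1$ on $M$, and define $J_k$ and $\sigma$ by (2). Given $\xi\in S$, let $\eta=(-\bar\xi_2,\bar\xi_1)$. Then $(\xi,\eta)$ is an orthonormal basis of determinant $1$. Hence, identically in $z$,
$$J_k=\rho_\xi\,\rho_{\eta\bar k}-\rho_\eta\,\rho_{\xi\bar k}.\tag{5}$$
By (3) and (5), we have, uniformly on $M\times S$,
$$J_k=O(\sqrt E),\qquad\text{and therefore}\qquad \sigma_\xi=O(\sqrt E).\tag{6}$$

At a null pair, $J_k$, $\rho_\xi$, $\rho_{\xi\bar\xi}$ and $\rho_{\xi\bar k}$ all vanish, and $|\rho_\eta|=|\partial\rho|$. Differentiating (5) there leaves a single term, which (4) evaluates:
$$(J_k)_{\bar\xi}=-\rho_\eta\,\rho_{\xi\bar\xi\bar k}=-a\,\rho_\eta\,\rho_{\bar k}.$$
Thus, at every null pair,
$$\sigma_{\xi\bar\xi}=\sum_k\Big(|(J_k)_\xi|^2+|(J_k)_{\bar\xi}|^2\Big)\ \ge\ a^2|\partial\rho|^4\ \ge\ a^2.\tag{7}$$

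**Step 2: the inequality on $M$.** Let $\psi=\pm\sigma/\epsilon$, $\phi=B\rho+\psi$ and $r=\rho e^\phi$. On $\{\pm\rho\ge0\}$, inequality (1) says that
$$F:=e^{-\phi}\big(r_{\xi\bar\xi}\pm\epsilon r-K|r_\xi|^2\big)$$
is nonnegative. By the product rule,
$$F=\rho_{\xi\bar\xi}+\rho\,(\phi_{\xi\bar\xi}\pm\epsilon)+\Big[2\operatorname{Re}(\rho_\xi\phi_{\bar\xi})+\rho|\phi_\xi|^2-Ke^\phi|\rho_\xi+\rho\phi_\xi|^2\Big].\tag{8}$$
By (6), there is a constant $C$, independent of $B$, such that $2|\rho_\xi||\psi_\xi|\le\frac12E+C|\rho_\xi|^2$ on $M\times S$. Setting $\rho=0$ in (8), we get on $M\times S$
$$F=\rho_{\xi\bar\xi}+2\operatorname{Re}(\rho_\xi\psi_{\bar\xi})+(2B-Ke^\psi)|\rho_\xi|^2\ \ge\ \tfrac12E,$$
provided that $2B\ge1+C+K\max_Me^\psi$. Fix such a $B$. Then $F\ge0$ on $M\times S$, and each of its zeros there is a null pair.

**Step 3: leaving $M$.** At a null pair $(p,\xi)$ we have $\rho=\rho_\xi=\phi_\xi=0$ and $\phi_{\xi\bar\xi}=\psi_{\xi\bar\xi}$. The bracket in (8) is quadratic in $\rho_\xi$ and $\phi_\xi$, so its differential vanishes at $p$. By (4),
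$$dF=\lambda\,d\rho,\qquad\lambda=a+\psi_{\xi\bar\xi}\pm\epsilon.\tag{9}$$
By (7),
$$\pm\lambda\ \ge\ -|a|+\frac{a^2}{\epsilon}+\epsilon\ >\ 0.$$
The Lemma now gives (1) on $V\cap\{\pm\rho\ge0\}$. Intersecting the neighborhoods obtained for the two signs proves Theorem 1. ∎

## 3. One defining function for both sides

**Theorem 2.** *Under the hypotheses of Theorem 1, for all $\epsilon,K>0$ there is a smooth defining function $r$ that satisfies (1) on a full neighborhood of $M$.*

*Proof.* In Step 2 take instead $\psi=t\sigma$, where $t$ is a smooth real function. By (6) we still have $\psi_\xi=O(\sqrt E)$ on $M\times S$. So Step 2 and formula (9) hold for both signs, with the same $B$ and the same $r$. At a null pair $\sigma$ and $d\sigma$ vanish, so $\psi_{\xi\bar\xi}=t\sigma_{\xi\bar\xi}$. By the Lemma, it suffices to choose $t$ so that
$$|a+t\sigma_{\xi\bar\xi}|<\epsilon\qquad\text{at all null pairs.}$$

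Define smooth real functions near $M$ by
$$A=|\partial\rho|^{-2}\operatorname{Re}\sum_k\rho_k\,\rho_{\xi\bar\xi\bar k},\qquad s=\sigma_{\xi\bar\xi},$$
where $\xi=L(z):=(\rho_2,-\rho_1)/|\partial\rho|$ is substituted after differentiating. At a null pair $(p,\xi)$, the vector $\xi$ is a unimodular multiple of $L(p)$. Hence $A(p)=a$ by (4), and $s(p)=\sigma_{\xi\bar\xi}(p)\ge a^2$ by (7).

The points $p$ that occur in null pairs form a compact set, and $s+\epsilon^2>0$ near this set. Using a cutoff, choose a smooth $t$ equal to $-A/(s+\epsilon^2)$ on this set. Then at null pairs
$$|a+ts|=\frac{\epsilon^2|a|}{s+\epsilon^2}\le\frac{\epsilon^2|a|}{a^2+\epsilon^2}\le\frac\epsilon2.\qquad∎$$

## 4. The estimate in $\mathbb C^n$

**Theorem 3** (Fornæss–Herbig [2]). *Let $\Omega\Subset\mathbb C^n$ have a smooth defining function $\rho$ that is plurisubharmonic on the boundary. For every $\epsilon>0$ there are a neighborhood $V$ of $M$ and smooth defining functions $r^\pm$ such that $r=r^\pm$ satisfies*
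$$r_{\xi\bar\xi}\ge-\epsilon\Big(|r|\,|\xi|^2+\frac{|r_\xi|^2}{|r|}\Big)\qquad\text{for all }\xi\in\mathbb C^n$$
*on $V\cap\{\pm\rho>0\}$.*

*Proof.* Replacing $\rho$ by $e^\rho-1$, we may assume that $\rho_{u\bar u}\ge|\rho_u|^2$ on $M$ for all $u\in\mathbb C^n$. Then every zero of $\rho_{\xi\bar\xi}$ in $M\times S$ is a null pair, and (4) holds there. Below, $c,C>0$ depend only on $\rho$.

**The weight.** Let $0<\tau<1$. For $\delta\in[\tau,1]$ put
$$G(z,\delta)=\max_{u\in\mathbb C^n}\big(2\operatorname{Re}\rho_u(z)-\rho_{u\bar u}(z)-\delta|u|^2\big),\qquad\Phi(z)=\int_\tau^1G(z,\delta)\,d\delta.$$
On a neighborhood of $M$ depending on $\tau$, all the forms $\rho_{u\bar u}+\delta|u|^2$ are positive definite. There the maximizer $w=w(z,\delta)$ is unique and smooth, and is determined by
$$\rho_v=\rho_{v\bar w}+\delta\langle v,w\rangle\qquad\text{for all }v\in\mathbb C^n.$$
Taking $v=w$ shows that $G=\rho_w$. In particular, $G$ and $\Phi$ are smooth.

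On $M$ we have $c\le G\le1$. The upper bound follows from $2\operatorname{Re}\rho_u-|\rho_u|^2\le1$. For the lower bound, take $u$ to be a small fixed positive multiple of $(\rho_{\bar1},\dots,\rho_{\bar n})$.

Since $w$ is a critical point in $u$, first derivatives of $G$ may be computed with $u=w$ held fixed. In particular, $\partial G/\partial\delta=-|w|^2$. On $M\times S$ we obtain
$$\int_\tau^1|w|^2\,d\delta\le1,\qquad|G_\xi|\le C(1+|w|^2).\tag{10}$$

Now fix $\delta$ and a null pair $(p,\xi)$, and freeze $w=w(p,\delta)$. Let $b\in\mathbb R$. For small $\zeta\in\mathbb C$, the test vector $u=w+b\zeta\xi$ gives
$$\begin{aligned}G(p+\zeta\xi,\delta)\ \ge\ &\big(2\operatorname{Re}\rho_w-\rho_{w\bar w}-\delta|w|^2\big)\\&+2b\operatorname{Re}\big[\zeta\big(\rho_\xi-\rho_{\xi\bar w}-\delta\langle\xi,w\rangle\big)\big]-b^2|\zeta|^2(\rho_{\xi\bar\xi}+\delta),\end{aligned}$$
where the derivatives of $\rho$ are evaluated at $p+\zeta\xi$. Equality holds at $\zeta=0$, so the inequality is preserved when we apply $\partial_\zeta\partial_{\bar\zeta}$ at $0$. By (4), $\rho_{\xi\bar\xi\bar w}=a\rho_{\bar w}=aG$ at $p$. Hence, at $p$,
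$$G_{\xi\bar\xi}\ge-C(1+|w|^2)-2abG-b^2\delta.$$
For $b=-aG/\delta$, the last two terms add up to $a^2G^2/\delta\ge c^2a^2/\delta$. Integrating in $\delta$ and using (10), we find that at every null pair
$$|\Phi_\xi|\le2C,\qquad\Phi_{\xi\bar\xi}\ge c^2a^2\log(1/\tau)-2C.\tag{11}$$

**The estimate.** Choose first $\kappa>0$ and then $\tau$ so that
$$2C\kappa+4C^2\kappa^2(1+1/\epsilon)\le\epsilon/2,\qquad\kappa c^2\log(1/\tau)\ge1/\epsilon.$$
Cut off $\Phi$ away from $M$, and put $\phi=\pm\kappa\Phi$ and $r=\rho e^\phi$. With $X=e^{-\phi}r_\xi=\rho_\xi+\rho\phi_\xi$, the product rule reads
$$e^{-\phi}r_{\xi\bar\xi}=\rho_{\xi\bar\xi}+\rho\big(\phi_{\xi\bar\xi}-|\phi_\xi|^2\big)+2\operatorname{Re}(X\phi_{\bar\xi}).$$
On $\{\pm\rho>0\}$ we have $2|X||\phi_\xi|\le\epsilon|X|^2/|\rho|+|\rho||\phi_\xi|^2/\epsilon$, and so
$$e^{-\phi}\Big(r_{\xi\bar\xi}+\epsilon|r|+\epsilon\frac{|r_\xi|^2}{|r|}\Big)\ \ge\ F:=\rho_{\xi\bar\xi}\pm\rho\Big(\epsilon+\kappa\Phi_{\xi\bar\xi}-\big(1+\tfrac1\epsilon\big)\kappa^2|\Phi_\xi|^2\Big).$$
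The function $F$ is smooth across $M$ and equals $\rho_{\xi\bar\xi}\ge0$ on $M\times S$. At its zeros there, (4) and (11) give $dF=\lambda\,d\rho$ with
$$\pm\lambda\ge-|a|+\frac{a^2}{\epsilon}+\frac\epsilon2>0.$$
The Lemma completes the proof. ∎
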